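\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\F{\mathbb F_2}
\newcommand\E{\mathbb E}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Optimal Erd\H{o}s-Hajnal bounds for graphs with a forbidden pivot-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is a constant $C$ such that, for every graph $H$ on $h\ge2$ vertices, every graph on $n\ge 2^{Ch}$ vertices with no pivot-minor isomorphic to $H$ has $h$ disjoint sets of at least $2^{-Ch}n$ vertices that are pairwise complete or pairwise anticomplete. Hence such graphs have a pure pair of size $2^{-O(h)}n$, and a clique or an independent set of size $n^{\Omega((\log h)/h)}$. Both bounds are best possible up to the implied constants, already when $H$ is a cycle.
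\end{abstract}
\maketitle

\section{Introduction}
Graphs are finite and simple, and logarithms have base $2$. We denote the independence number and the clique number of a graph $G$ by $\alpha(G)$ and $\omega(G)$. Two disjoint vertex sets are \emph{complete} if all edges between them are present and \emph{anticomplete} if none is. In both cases they form a \emph{pure pair}, whose \emph{size} is the size of the smaller set.

The conjecture of Erd\H{o}s and Hajnal~\cite{EH} asserts that forbidding any fixed induced subgraph forces $\max(\alpha(G),\omega(G))$ to be at least a fixed positive power of $\abs{V(G)}$. A hereditary class satisfies such a bound whenever its graphs have pure pairs of linear size; the latter is called the \emph{strong Erd\H{o}s-Hajnal property}. Chudnovsky and Oum~\cite{CO} established it for graphs with a forbidden vertex-minor. For pivot-minors, which we define in Section~\ref{sec:prelim}, Kim and Oum settled the case of cycles.

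\begin{theorem}[Kim and Oum~\cite{KO}]\label{thm:ko}
For each $k\ge3$ there is $\varepsilon>0$ such that all graphs on $n>1$ vertices with no $C_k$ pivot-minor have a pure pair of size at least $\varepsilon n$.
\end{theorem}

They conjectured that $C_k$ can be replaced by any graph, and Davies proved this.

\begin{theorem}[Davies~\cite{Davies}]\label{thm:davies}
For each graph $H$ there is $\varepsilon>0$ such that all graphs on $n>1$ vertices with no $H$ pivot-minor have a pure pair of size at least $\varepsilon n$.
\end{theorem}

These theorems are qualitative. Both proofs use a theorem of R\"odl~\cite{Rodl}. The second also applies a lemma from~\cite{CSSS} to trees that grow with $H$, at a cost doubly exponential in their size. We determine how $\varepsilon$ depends on $\abs{V(H)}$, and we find many sets instead of two.

\begin{theorem}\label{thm:main}
There is an integer $C$ with the following property. Let $H$ be a graph on $h\ge2$ vertices, and let $G$ be a graph on $n\ge2^{Ch}$ vertices with no pivot-minor isomorphic to $H$. Then $G$ has $h$ disjoint sets of at least $2^{-Ch}n$ vertices each that are pairwise complete or pairwise anticomplete.
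\end{theorem}

\begin{corollary}\label{cor:main}
Let $H$ be a graph on $h\ge 2$ vertices. Every graph $G$ on $n>1$ vertices with no pivot-minor isomorphic to $H$ has a pure pair of size at least $2^{-Ch}n$ and satisfies
\[\max(\alpha(G),\omega(G))\ge n^{(\log h)/(4Ch)}.\]
\end{corollary}

Apart from the value of $C$, neither bound can be improved, even for cycles.

\begin{proposition}\label{prop:tight}
For every $k\ge40$, each of the following holds for infinitely many graphs $G$ with no pivot-minor isomorphic to $C_k$, where $n=\abs{V(G)}$.
\begin{enumerate}[(i)]
\item Every pure pair of $G$ has size at most $2^{3-k/4}n$.
\item $\max(\alpha(G),\omega(G))\le n^{O((\log k)/k)}$.
\end{enumerate}
\end{proposition}

Thus the best $\varepsilon$ in Theorem~\ref{thm:ko} is $2^{-\Theta(k)}$, and the Erd\H{o}s-Hajnal exponent of the same class is $\Theta((\log k)/k)$.

Section~\ref{sec:prelim} collects definitions and the results that we quote. In Section~\ref{sec:tools} we use the polynomial Freiman--Ruzsa theorem to find $H$ as a pivot-minor when no large set of vertices has almost equal neighborhoods. This replaces R\"odl's theorem. In Section~\ref{sec:proof} we treat sparse and dense graphs with polynomial bounds and prove Theorem~\ref{thm:main}; Theorems~\ref{thm:ko} and~\ref{thm:davies} are not used. Section~\ref{sec:tight} contains the proofs of Corollary~\ref{cor:main} and Proposition~\ref{prop:tight}, and Section~\ref{sec:discussion} lists some open problems.

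\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:proof} we fix a graph $H$ on $h$ vertices, and we assume that $h$ is sufficiently large. This loses nothing in Theorem~\ref{thm:main}, since we may add a bounded number of isolated vertices to $H$ and increase $C$. A \emph{pure family of width $x$} consists of $h$ disjoint nonempty sets, each of size at least $x$, that are pairwise complete or pairwise anticomplete. For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$.

To \emph{pivot} an edge $uv$, we toggle the adjacency of every two other vertices that have distinct nonempty sets of neighbors in $\{u,v\}$, and then exchange the names of $u$ and $v$. A \emph{pivot-minor} of $G$ is a graph isomorphic to one obtained from $G$ by pivots and vertex deletions.

We describe pivots by matrices over $\F$. Write $A(G)$ for the adjacency matrix of $G$, and $f\circ g=fg^{\mathsf T}+gf^{\mathsf T}$ for vectors $f,g$. Let $M$ be a symmetric $V\times V$ matrix, with submatrices $M[X,Y]$ and $M[X]=M[X,X]$. The \emph{pattern} of $v$ on $T$ is the vector $M[T,v]$. A set $S$, possibly empty, is \emph{feasible} if $M[S]$ is nonsingular. \emph{Eliminating} a feasible set $S$ produces the Schur complement
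\[M/S=M+M[V,S]\,M[S]^{-1}M[S,V].\]
This is a symmetric $V\times V$ matrix whose rows in $S$ vanish. We say that $M$ \emph{yields} every principal submatrix of $(M/S)[V-S]$. The following facts are standard.
\begin{enumerate}[(P1)]
\item A set $S'\subseteq V-S$ is feasible for $M/S$ if and only if $S\cup S'$ is feasible for $M$, and then $(M/S)/S'=M/(S\cup S')$.
\item Let $A=A(G)$. An edge $uv$ is feasible, and $A/\{u,v\}=A+A[V,u]\circ A[V,v]$. Every matrix that $A$ yields is the adjacency matrix of a pivot-minor of $G$.
\item A set $S$ is feasible for $A=A(G)$ if and only if $G[S]$ has an odd number of perfect matchings. In that case, for $x\ne y$ the $(x,y)$ entry of $A[S]^{-1}$ is the parity of the number of perfect matchings of $G[S-\{x,y\}]$.
\item Suppose that the nonzero off-diagonal entries of $M[S]$ form a path $x_1\cdots x_t$. Then two consecutive leading principal minors of $M[S]$ are not both zero. If $S$ is feasible and $i\le j$, then the $(x_i,x_j)$ entry of $M[S]^{-1}$ is
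\[\det M[\{x_1,\dots,x_{i-1}\}]\cdot\det M[\{x_{j+1},\dots,x_t\}].\]
\end{enumerate}

The next lemma lets us treat $G$ and its complement $\overline G$ together.

\begin{lemma}\label{lem:transfer}
Let $(F,d)$ be $(G,0)$ or $(\overline G,1)$, and let $M=A(F)+dI$. If $M$ yields the block diagonal matrix $A(H)\oplus(d)$ of order $h+1$, then $H$ is a pivot-minor of $G$.
\end{lemma}
\begin{proof}
By (P2) we may assume that $d=1$. Extend $M$ to $\tilde M$ by a new index $\infty$ whose row and column consist of ones. Then $\tilde M/\{\infty\}$ equals $A(G)$ on $V(G)$. Suppose that $M/S$ equals $A(H)\oplus(1)$ on $T\cup\{t\}$. For $v\notin S$, let $x=e_v+M[S]^{-1}M[S,v]$. As the diagonal of $M$ consists of ones,
\[(M/S)[v,v]=x^{\mathsf T}Mx=\textstyle\sum_u x_u=(\tilde M/S)[v,\infty].\]
So in $\tilde M/S$ the rows of $t$ and $\infty$ vanish on $T$, and one of $\{\infty\}$, $\{t,\infty\}$ is feasible. Eliminating it leaves $A(H)$ on $T$. By (P1), $A(G)$ yields $A(H)$.
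\end{proof}

We use the following combination of the Balog--Szemer\'edi--Gowers theorem (see~\cite[Section~2.5]{TV}) and the polynomial Freiman--Ruzsa theorem.

\begin{theorem}[Gowers, Green, Manners, and Tao~\cite{GGMT}]\label{thm:pfr}
There is a constant $c$ such that the following holds for all $K\ge2$. If a nonempty set $\mathcal A\subseteq\F^n$ has at least $\abs{\mathcal A}^3/K$ solutions of $a_1+a_2=a_3+a_4$, then some affine subspace $\mathcal V$ satisfies $\abs{\mathcal V}\le\abs{\mathcal A}$ and $\abs{\mathcal A\cap\mathcal V}\ge K^{-c}\abs{\mathcal A}$.
\end{theorem}

Let $\mu$ be a probability distribution on the vertices of a graph $F$, and call $\mu(X)$ the \emph{mass} of $X$. We say that $(F,\mu)$ is \emph{$\eta$-coherent} if $\mu(N[v])<\eta$ for all $v$ and no two anticomplete sets both have mass at least $\eta$. The next lemma is \cite[5.2]{CSSS} for one fixed tree, the \emph{double star}, which has two adjacent centers with four leaves each.

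\begin{lemma}[Chudnovsky, Scott, Seymour, and Spirkl~\cite{CSSS}]\label{lem:star}
There is $0<\eta<1/10$ with the following property. Let $(F,\mu)$ be $\eta$-coherent, and let $\mathcal Y$ consist of $2^{10}$ disjoint sets of mass at least $2^{-12}$. Then there are adjacent vertices $c_1,c_2$ and pairwise anticomplete connected sets $Z_{i,j}$ $(1\le i\le2$, $1\le j\le4)$, lying in ten distinct members of $\mathcal Y$, such that $\mu(N[Z_{i,j}])\ge10\eta$, and $c_{i'}$ has a neighbor in $Z_{i,j}$ if and only if $i'=i$.
\end{lemma}

We fix this $\eta$ and an integer $s\ge2$ with $2^{-s}<\eta$. In an $\eta$-coherent graph, every set $Y$ of mass at least $3\eta$ has a component of mass more than $\mu(Y)-\eta$; see \cite[5.1]{CSSS}. We need a form of the path argument of Gy\'arf\'as~\cite{Gy}.

\begin{lemma}\label{lem:path}
Let $(F,\mu)$ be $\eta$-coherent, let $Y$ be a connected set of mass at least $4\eta$, and let $v\in Y$. Then $F[Y]$ has an induced path $Q$ starting at $v$ with $\mu(N[Q]\cap Y)\ge\eta$.
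\end{lemma}
\begin{proof}
Suppose not. Then for each induced path $Q$ of $F[Y]$ starting at $v$, the set $Y-N[Q]$ has a unique component $D(Q)$ of mass at least $\eta$. Choose $Q$ longest such that its last vertex $q$ is joined to $D(Q)$ by a path in $Y$ whose other vertices avoid $N[Q-q]$; the one-vertex path qualifies. Let $q'$ be the second vertex of a shortest such joining path. Then $Qq'$ is induced, $q'$ has a neighbor in $D(Q)$, and $D(Qq')\subseteq D(Q)$. So $Qq'$ contradicts the choice of $Q$.
\end{proof}

\begin{lemma}\label{lem:extract}
Suppose that $F$ has no $h$ pairwise anticomplete sets of mass at least $p>0$. Then every set $Y$ of mass at least $p$ has a subset $U$ with $\mu(U)\ge h^{-s}\mu(Y)$ such that all anticomplete sets $X,X'\subseteq U$ of mass at least $p$ satisfy
\[\mu(X)+\mu(X')\le(1-1/h)\mu(U)\quad\text{and}\quad\min(\mu(X),\mu(X'))<\eta\mu(U).\]
\end{lemma}
\begin{proof}
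Let $\nu(U)<h$ be the largest number of pairwise anticomplete subsets of $U$ of mass at least $p$. Choose $U\subseteq Y$ with $\nu(U)\ge1$ maximizing $\mu(U)/\nu(U)^s$. Then $\mu(U)\ge h^{-s}\mu(Y)$. Let $x=\nu(X)/\nu(U)$. Since $\nu(X)+\nu(X')\le\nu(U)$, we have $1/h\le x\le1-1/h$, $\mu(X)\le x^s\mu(U)$ and $\mu(X')\le(1-x)^s\mu(U)$. Both inequalities follow.
\end{proof}

\section{Finding a pivot-minor from many neighborhoods}\label{sec:tools}

In this section $A=A(G)$. We first show that if many patterns occur on a set of high rank, then eliminating a random part of that set makes the graph quasirandom in the sense of~\cite{CGW}. A related second moment argument was used for random graphs in~\cite{AFFMP}.

\begin{lemma}\label{lem:quasi}
Let $T,W\subseteq V(G)$ be disjoint. If $\rank A[T]\ge2000h$ and the vertices of $W$ have at least $2^{\abs T-h}$ distinct patterns on $T$, then $H$ is a pivot-minor of $G$.
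\end{lemma}
\begin{proof}
By passing to subsets, we may assume that $T$ is feasible, $t=\abs T\ge2000h$, and the patterns $z_w$ $(w\in W)$ are distinct.

An adjacency matrix of rank $t$ has at least $2^{t/2}$ feasible sets. Indeed, for an edge $uv$, both deleting $u$ and eliminating $\{u,v\}$ lower the rank by at most $2$, and we can use induction. Let $S,S'$ be independent uniformly random feasible subsets of $T$, and let $\Omega_S$ be $A[S]^{-1}$ extended by zeros to $T\times T$. The rows of $\Omega_S+\Omega_{S'}$ in $S-S'$ are linearly independent, and so are those in $S'-S$. Hence this matrix has rank at least $\abs{S\triangle S'}/2$. As $T$ has at most $2^{0.3t}$ subsets of size at most $t/20$,
\[\E\,2^{-\rank(\Omega_S+\Omega_{S'})}\le2^{-t/5}+2^{-t/40}\le2^{1-50h}.\]

Let $N=\abs W$, let $\sigma_S$ be the real $W\times W$ matrix with entries $(-1)^{(A/S)[v,w]}$, and let $v,v',w,w'$ be independent and uniform in $W$. Then
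\[N^{-4}\operatorname{tr}\sigma_S^4=\E\bigl[\pm(-1)^{(z_v+z_{v'})^{\mathsf T}\Omega_S(z_w+z_{w'})}\bigr],\]
where the sign depends on $v,v',w,w'$ but not on $S$. We apply the Cauchy--Schwarz inequality and then let the four patterns range over all of $\F^T$. This gives
\[\bigl(\E_SN^{-4}\operatorname{tr}\sigma_S^4\bigr)^2\le2^{4h}\,\E_{x,y\in\F^T}\bigl(\E_S(-1)^{x^{\mathsf T}\Omega_Sy}\bigr)^2=2^{4h}\,\E\,2^{-\rank(\Omega_S+\Omega_{S'})}\le2^{-40h}.\]
So some $\sigma_S$ has operator norm at most $2^{-5h}N$. This norm is at least $\sqrt N$, so $N\ge2^{10h}$.

We embed $H$ greedily in the graph with adjacency matrix $(A/S)[W]$. If $B\subseteq W$ and $\abs B\ge3^{-h}N$, then by the norm bound all but $9\cdot3^h2^{-10h}N$ rows of $\sigma_S$ take each sign at least $\abs B/3$ times on $B$. Keep a candidate set, initially $W$, for each vertex of $H$. Since $9h3^h2^{-10h}N+h<3^{-h}N$, we can embed each vertex in turn at an unused candidate so that every other candidate set keeps at least a third of its elements.
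\end{proof}

Lemma~\ref{lem:quasi} is false without the rank condition, because pivot-minors of bipartite graphs are bipartite. We now show that the absence of a wide pure family is a substitute. Let
\[\rho=8000h,\qquad b=4\rho,\qquad r=24000b,\qquad\theta=2^{-2r}.\]

\begin{lemma}\label{lem:patterns}
Let $S_0,T,W\subseteq V(G)$ be disjoint, where $S_0$ is feasible, $\abs{S_0}\le2^h$, $\abs T=r$ and $W\neq\emptyset$. Suppose that in $A_0=A/S_0$, no pattern on $T$ belongs to more than $2^{h-r}\abs W$ vertices of $W$. If $G$ has no pure family of width $2^{-2r}\abs W$, then $H$ is a pivot-minor of $G$.
\end{lemma}
\begin{proof}
Start with $W'=W$. While the row space of $A[S_0,W']$ contains a nonzero vector with fewer than $2^{-h-1}\abs W$ ones, delete its support from $W'$. Each deletion lowers the dimension of this space, so in the end $\abs{W'}\ge\abs W/2$.

Split $T$ into $24000$ \emph{blocks} $T_i$ of size $b$. For a feasible $S\subseteq S_0$, call $A'=A/S$ \emph{spread} if in $A'$ no pattern on $T$ belongs to more than $2^{h+\rho-r}\abs W$ vertices of $W'$. Thus $A_0$ is spread. If $A'$ is spread and at most $2^{\rho+3h}$ patterns are forbidden on each block, then the number of vertices of $W'$ with a forbidden pattern is at most
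\begin{equation}\label{eq:forbid}
24000\cdot2^{\rho+3h}\cdot2^{r-b}\cdot2^{h+\rho-r}\abs W\le2^{-\rho-3}\abs W.
\end{equation}
Call $U\subseteq W'$ \emph{generic} for $A'$ if its patterns in $A'$ are linearly independent on each block.

\begin{claim}\label{cl:generic}
Some spread matrix $A'$ has a feasible generic set $U$ with $\rho/2\le\abs U\le\rho$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:generic}]
For a feasible $S\subseteq S_0$, let $\Delta(S)=(A/S+A_0)[W']$.

Suppose first that $\rank\Delta(\emptyset)<\rho$. Then there is a set $W''\subseteq W'$ of at least $2^{-\rho-1}\abs W$ vertices with equal rows in $\Delta(\emptyset)$. Since the diagonal is zero, $A[W'']=A_0[W'']$. Partition $W''$ by the patterns on $T$ in $A_0$, and call a part large if it has at least $2^{-r-1}\abs{W''}$ vertices. The large parts cover at least $2^{-\rho-2}\abs W$ vertices.

Let $U\subseteq W''$ be feasible and generic for $A_0$ with $\abs U<\rho$. It suffices to extend $U$ by two vertices. By~\eqref{eq:forbid} we can greedily choose $4^h$ large parts whose patterns, on each block, lie in distinct nonzero cosets of the span of the patterns of $U$. From each of these parts keep a largest set of vertices with the same neighbors in $U$. These sets have size at least $2^{-2r}\abs W$, so by Ramsey's theorem two of them do not form a pure pair. Between these two sets $A/U$ differs from $A$ by a constant, and so it has an entry $(A/U)[u,v]=1$ there. Then $U\cup\{u,v\}$ is feasible and generic for $A_0$.

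Now suppose that $\rank\Delta(\emptyset)\ge\rho$. Choose a maximal feasible $S_1\subseteq S_0$ such that $\Delta=\Delta(S_1)$ has rank at least $\rho$. Let $\Lambda$ be the row space of $\Delta$, let $A_1=A/S_1$, and let $S=S_0-S_1$. Then $S$ is nonempty and feasible for $A_1$, and $A_1/S=A_0$. For $u\in S$, let $g_u=A_1[W',u]$. Each $u\in S$ has some $v\in S$ with $A_1[u,v]=1$. By maximality, and since these ranks are even, $\Delta(S_1\cup\{u,v\})=\Delta+g_u\circ g_v$ has rank at most $\rho-2$. Its rows together with $g_u,g_v$ span a space of dimension at most $\rho$ that contains $\Lambda$. Therefore $\dim\Lambda=\rho$ and $g_u\in\Lambda$ for all $u\in S$.

It follows that $A_1[S,w]$ takes at most $2^\rho$ values for $w\in W'$. This vector determines $A_1[T,w]+A_0[T,w]$, so $A_1$ is spread. Also $\Lambda$ is spanned by the vectors $g_u$, so it lies in the row space of $A[S_0,W']$.

We choose $U'=\{u_1,\dots,u_\rho\}$ greedily. Given $u_1,\dots,u_{i-1}$, take a nonzero vector of $\Lambda$ that vanishes on them. Its support has at least $2^{-h-1}\abs W$ elements. By~\eqref{eq:forbid} we can pick $u_i$ in this support so that $\{u_1,\dots,u_i\}$ is generic for both $A_0$ and $A_1$. The columns of the symmetric matrix $\Delta$ in $U'$ then form a basis of its column space, so $\Delta[U']=A_0[U']+A_1[U']$ is nonsingular. One of the two summands has rank at least $\rho/2$, and we let $U$ be a largest subset of $U'$ that is feasible for it.
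\end{proof}

Let $W^*$ be a largest subset of $W'-U$ whose vertices have the same pattern on $U$ in $A'$. Since $\abs W\ge2^{r-h}$, we have $\abs{W^*}\ge2^{-\rho-2}\abs W$. As $A'$ is spread, $W^*$ has at least $2^{r-3\rho}$ patterns on $T$, and hence at least $2^{b-h}$ patterns on some block $T_i$. The same holds in $A'/U$, because eliminating $U$ adds one fixed vector to all these patterns. The matrices $A'[T_i]$ and $(A'/U)[T_i]$ differ by $A'[T_i,U]A'[U]^{-1}A'[U,T_i]$, which has rank $\abs U$ because $U$ is generic. So one of them has rank at least $\rho/4=2000h$, and Lemma~\ref{lem:quasi} applies to the corresponding pivot-minor.
\end{proof}

\begin{proposition}\label{prop:ball}
Fix a positive integer $a$, and let $h$ be sufficiently large. Let $W\subseteq V(G)$ be nonempty. Suppose that $H$ is not a pivot-minor of $G$ and that $G$ has no pure family of width $2^{-3r}\abs W$. Then there are $v\in W$ and $B\subseteq W$ such that $\abs B\ge\theta^2\abs W$ and
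\[\abs{(N(u)\triangle N(v))\cap W}\le h^{-a}\abs W\quad\text{for all }u\in B.\]
\end{proposition}
\begin{proof}
Suppose not. Then a random sample of $K=4rh^a$ vertices distinguishes almost all pairs of vertices of $W$. We will eliminate the sample one vertex at a time without losing this property, which is absurd.

Let $\kappa=K^{-5}$. For a feasible set $S$ and a sequence $Y$ of vertices, let $f_{S,Y}$ be the distribution of the pattern on $Y$, in $A/S$, of a uniformly random vertex of $W$. Then $\Phi(S,Y)=\|f_{S,Y}\|_2^2$ is the probability that two independent such patterns are equal.

\begin{claim}\label{cl:energy}
Let $\abs S\le2K$, $f=f_{S,Y}$ and $\Phi=\Phi(S,Y)\le2\theta$. Then $\|f*f\|_2^2\le\kappa\Phi$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:energy}]
Suppose not. Let $\mathcal A=\{z:\kappa\Phi/100\le f(z)\le100\Phi/\kappa\}$. Write $f=f_0+f_1+f_2$, where $f_1$ is the restriction of $f$ to $\mathcal A$, and $f_0$ and $f_2$ carry the smaller and the larger values. Then $\|f_0\|_2^2\le\kappa\Phi/100$ and $\|f_2\|_1\le\kappa/100$. By Young's inequality,
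\[\|f*f-f_1*f_1\|_2=\|(f_0+f_2)*(f+f_1)\|_2\le2\|f_0\|_2+2\|f_2\|_1\sqrt\Phi\le\tfrac12\sqrt{\kappa\Phi}.\]
Hence $\|f_1*f_1\|_2^2\ge\kappa\Phi/4$, and so $\mathcal A$ has at least $K^{-O(1)}\Phi^{-3}$ solutions of $a_1+a_2=a_3+a_4$. In particular $\abs{\mathcal A}\ge K^{-O(1)}/\Phi$, while $\abs{\mathcal A}\le100/(\kappa\Phi)$. Theorem~\ref{thm:pfr} gives an affine subspace $\mathcal V$ with
\[\abs{\mathcal V}\le K^{O(1)}/\Phi\quad\text{and}\quad\abs{\mathcal A\cap\mathcal V}\ge K^{-O(1)}/\Phi\ge2^r.\]
Choose $r$ coordinates such that the projection of $\mathcal V$ to them is surjective. They correspond to a set $T$ of $r$ distinct vertices outside $S$. Let $W_1$ be the set of vertices of $W$ with a pattern in $\mathcal A\cap\mathcal V$. Then $\abs{W_1}\ge\max(2^r,K^{-O(1)}\abs W)$, and each pattern on $T$ belongs to at most $2^{-r}K^{O(1)}\abs W$ vertices of $W_1$. Since $K$ is polynomial in $h$, Lemma~\ref{lem:patterns} applies to $S$, $T$ and $W_1-(S\cup T)$, a contradiction.
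\end{proof}

Let $\Psi(S,\ell)=\E\min(\Phi(S,Y),\theta)$, where $Y$ is uniform in $W^\ell$. Since the conclusion of the proposition fails, $\Psi(\emptyset,K)\le\theta^2+(1-h^{-a})^K\le2\theta^2$.

\begin{claim}\label{cl:step}
If $\abs S\le2K$, $1\le\ell\le K$ and $\Psi(S,\ell)\le6\theta^2$, then there is a feasible $S'$ with $\abs{S'}\le\abs S+2$ and $\Psi(S',\ell-1)\le(1+1/K)\Psi(S,\ell)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:step}]
Adjacency and patterns refer to $A/S$. Call $y\in W$ \emph{thin} if it has fewer than $\abs W/(2K)$ neighbors in $W$, and let $\xi$ be the proportion of thin vertices. A thin vertex has pattern zero on a random $Y\in W^\ell$ with probability at least $1/2$. So $f_{S,Y}(0)\ge\xi/4$ with probability at least $\xi/4$. This gives $\frac\xi4\min(\xi^2/16,\theta)\le6\theta^2$, and hence $\xi\le1/(10K)$.

Choose $y\in W$ uniformly. If $y$ is thin, let $S'=S$. Otherwise let $z$ be a uniformly random neighbor of $y$ in $W$, and let $S'=S\cup\{y,z\}$. Each pair $(y,z)$ has probability at most $2K/\abs W^2$. It suffices to show that for every $Y\in W^{\ell-1}$,
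\begin{equation}\label{eq:step}
\E\min(\Phi(S',Y),\theta)\le(1+1/K)\,\E\min(\Phi(S,Yy),\theta).
\end{equation}
Let $f=f_{S,Y}$ and $\Phi=\Phi(S,Y)$. We always have $\Phi(S,Yy)\ge\Phi/2$, so we may assume that $\Phi\le2\theta$.

Suppose that $y$ is not thin and that two vertices have the same pattern on $Y$ in $A/S'$. By (P2), either they have the same pattern on $Yy$ in $A/S$, or the sum of their patterns on $Y$ in $A/S$ is the pattern of $y$, the pattern of $z$, or the sum of these two. For independent uniform vertices, the last three events have probabilities $\langle f*f,f\rangle$, $\langle f*f,f\rangle$ and $\|f*f\|_2^2$. By Claim~\ref{cl:energy}, each is at most $\sqrt\kappa\,\Phi$. Hence
\[\E\max\bigl(\Phi(S',Y)-\Phi(S,Yy),0\bigr)\le\xi\Phi+6K\sqrt\kappa\,\Phi\le\Phi/(2K).\]
Since $\Phi/2\le\min(\Phi(S,Yy),\theta)$, this proves~\eqref{eq:step}.
\end{proof}

Applying Claim~\ref{cl:step} $K$ times, we reach a set $S$ with $\Psi(S,0)\le6\theta^2$. But $\Psi(S,0)=\theta$, a contradiction.
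\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $a_0=9s+96$, $a=a_0+2$ and $L=16^h\theta^{-2}=2^{O(h)}$, and let $C$ be sufficiently large. Suppose that $G$ has $n\ge2^{Ch}$ vertices, no pivot-minor isomorphic to $H$, and no pure family of width $2^{-Ch}n$. Then Proposition~\ref{prop:ball} applies to every set of at least $L^{-2a}n$ vertices.

We first find a sparse or dense part of $G$, by a recursion modeled on that of Fox and Sudakov~\cite{FS}. Let $e(F,\mu)$ be the probability that two independent samples from $\mu$ are adjacent in $F$, and let $\varepsilon_i=h^{-i}+8h^{-a}$.

\begin{claim}\label{cl:sparse}
If $0\le i,j\le a$ and $W\subseteq V(G)$ has size at least $L^{i+j-2a}n$, then there is a distribution $\mu$ on $W$ such that every vertex has mass at most $L^{i+j}/\abs W$, and $e(G,\mu)\le\varepsilon_i$ or $e(\overline G,\mu)\le\varepsilon_j$.
\end{claim}
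\begin{proof}[Proof of Claim~\ref{cl:sparse}]
We use induction on $i+j$. If $ij=0$, then the uniform distribution works. Otherwise let $W_1=W$ and do the following for $t=1,\dots,2h$.

Apply Proposition~\ref{prop:ball} to $W_t$ to obtain $v$ and $B$. If at least half of $W_t$ lies outside $N_G(v)$, let $F_t=G$ and $W_t'=W_t-N_G(v)$, and apply the induction hypothesis to $B$ with $(i-1,j)$. Otherwise let $F_t=\overline G$ and $W_t'=W_t\cap N_G(v)$, and apply it with $(i,j-1)$. Let $\mu_t$ be the resulting distribution. For an average $w\in W_t$, the vertices $u$ with $A(G)[u,w]\ne A(G)[v,w]$ have $\mu_t$-mass at most $h^{-a}$. So by Markov's inequality,
\[W_{t+1}=\{w\in W_t':\mu_t(N_{F_t}(w))\le4h^{-a}\}\]
has at least $\abs{W_t}/4$ vertices. In particular $\abs B\ge\abs W/L$ at each step, as the induction requires.

We may assume that each $\mu_t$ satisfies the inequality for $F_t$, since otherwise $\mu_t$ itself works. Some $h$ of the graphs $F_t$ are equal, say to $G$; the case of $\overline G$ is the same. The average $\mu$ of the corresponding $\mu_t$ satisfies $e(G,\mu)\le\varepsilon_{i-1}/h+4h^{-a}\le\varepsilon_i$.
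\end{proof}

Take $i=j=a$ and $W=V(G)$. Since $L^{2a}/n\le h^{-a}$, for some $F\in\{G,\overline G\}$ the $\mu$-average of $\mu(N_F[v])$ is at most $10h^{-a}$. Delete the vertices $v$ with $\mu(N_F[v])>20h^{-a}$, which have total mass at most $1/2$, and renormalize. Now $\mu(N_F[v])\le40h^{-a}\le h^{-a_0}$ for all remaining $v$. A set of mass at least $h^{-a_0}$ has at least $h^{-a_0}L^{-2a}n/2\ge2^{-Ch}n$ vertices. So the next lemma gives a contradiction and proves Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:main}
Let $G$ be a graph, let $F\in\{G,\overline G\}$, and let $\mu$ be a distribution on $V(G)$. Suppose that $\mu(N_F[v])\le h^{-a_0}$ for all $v$, and that $F$ has no $h$ pairwise anticomplete sets of mass at least $h^{-a_0}$. Then $H$ is a pivot-minor of $G$.
\end{lemma}
\begin{proof}
All adjacencies refer to $F$. Let
\[k=h^{s+12},\qquad m=k^4,\qquad p=m^{-2}=h^{s-a_0},\qquad\gamma=\frac1{20hm},\qquad\beta=\frac\gamma{6h}.\]
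Apply Lemma~\ref{lem:extract} to $V(G)$ with threshold $h^{-a_0}$, restrict to the resulting set $V$, and renormalize. Then $(F,\mu)$ is $\eta$-coherent, and:
\begin{enumerate}[(F1)]
\item $\mu(N[v])\le p$ for all $v$;
\item there are no $h$ pairwise anticomplete sets of mass at least $p$;
\item any two anticomplete sets of mass at least $p$ have total mass at most $1-1/h$.
\end{enumerate}
By (F1) and (F2), an induced path has mass at most $3hp$, since otherwise we could cut $h$ pairwise anticomplete subpaths of mass at least $p$ out of it.

Define $d$ and $M=A(F)+dI$ as in Lemma~\ref{lem:transfer}. We will show that $M$ yields $A(H)\oplus(d)$. Given a set $T$, write $g_x=M[T,x]$, and write $\Delta_S=(M+M/S)[T]$ for feasible $S$. A \emph{gadget} is a pair $(X,E)$ with $E\subseteq X\subseteq V$ and $\abs E\le5$ such that, for every $T$ disjoint from $X\cup N[E]$, the space
\[\mathcal L(X,T)=\operatorname{span}\{\Delta_S:S\subseteq X\text{ feasible}\}\]
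contains $g_x\circ g_y$ and $d\,g_xg_x^{\mathsf T}$ for all $x,y\in X$. Note that $g_x=0$ for $x\in E$.

\begin{claim}\label{cl:gadget}
If $\mu(R)\ge1-1/(5h)$, then there is a gadget $(X,E)$ with $X\subseteq R$ such that $\mu(N[X]\cap R)\le4\gamma$ and $\mu((N(X)\cap R)-N[E])\ge\beta$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:gadget} for $d=0$]
Our gadget is a generalized fan in the sense of Kim and Oum~\cite{KO}. Apply Lemma~\ref{lem:path} to the heaviest component of $R$ and take an initial subpath. This gives an induced path $Q=q_1q_2\cdots$ in $R$ with $\gamma\le\mu(N[Q]\cap R)\le\gamma+p$. The \emph{index} of a vertex of $N(Q)\cap R$ is the least $i$ such that it is adjacent to $q_i$. The vertices with indices of one of the two parities have mass at least $\gamma/2-2hp$, and each index has mass at most $p$. So these vertices include $2h-1$ groups of mass at least $\gamma/(5h)$ that occupy successive disjoint ranges of indices.

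By (F2), two of the $h$ odd-numbered groups are joined by an edge $cv$. Let $i<i'$ be the indices of $c$ and $v$. Then $x_1\cdots x_t=q_i\cdots q_{i'}v$ is an induced path, $t$ is even, and $c$ is adjacent to $x_1$ and $x_t$. Let
\[X=\{c,x_1,\dots,x_t\},\qquad E=\{c,x_1,x_2,x_{t-1},x_t\}.\]
Both mass bounds hold, the second because $N(X)$ contains a group lying between those of $c$ and $v$.

Fix $T$, and write $\mathcal L=\mathcal L(X,T)$, $g_j=g_{x_j}$ and $[j,l]=\{x_j,\dots,x_l\}$. Suppose that $j<l$ have different parities. By (P3), $\Delta_{[j,l]}$ is the sum of $g_{j'}\circ g_{l'}$ over $j\le j'<l'\le l$ with $j'\equiv j$ and $l'\equiv l\pmod2$. So $g_j\circ g_l\in\mathcal L$ by induction on $l-j$.

Now let $j<l$ be odd. Since $c$ is adjacent to $x_1$, we can choose $I\in\{[1,j],[3,j]\}$ so that $c$ has an odd number of neighbors of odd subscript in $I$. By (P3), both
\[S=I\cup\{c\}\cup[l,t]\quad\text{and}\quad S'=S-\{x_{t-1},x_t\}\]
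are feasible. For distinct $x,y\in S-E$, the perfect matchings of $S-\{x,y\}$ that use $x_{t-1}x_t$ correspond to those of $S'-\{x,y\}$. The others use $cx_t$. There is exactly one of these if $x$ and $y$ have odd subscripts and exactly one of them lies in $I$, and there is none otherwise. Hence $\Delta_S+\Delta_{S'}=\pi_j\circ\pi'_l$, where $\pi_j$ is the sum of $g_{j'}$ over odd $j'\le j$, and $\pi'_l$ is the sum of $g_{l'}$ over odd $l'\ge l$. It follows that
\[g_j\circ g_l=(\pi_j+\pi_{j-2})\circ(\pi'_l+\pi'_{l+2})\in\mathcal L.\]
Reversing the path gives the case of even $j$ and $l$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:gadget} for $d=1$]
Now the gadget is an induced cycle with pendant vertices at two consecutive vertices. Apply Lemma~\ref{lem:star} to disjoint subsets of $R$. Let $e_i\in Z_{i,1}$ be a neighbor of $c_i$, and let $E=\{c_1,c_2,e_1,e_2\}$. Adding one vertex at a time, we find a connected set $Z\subseteq Z_{2,2}$ that contains a neighbor of $c_2$ and satisfies $2\gamma\le\mu(N[Z]\cap R)\le2\gamma+p$. Let
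\[R'=\{c_1\}\cup(R-N[Z\cup\{c_2,e_1,e_2\}]).\]
The component of $R'$ containing $c_1$ includes $Z_{1,2}$ and $N[Z_{1,2}]\cap R'$, so it has mass at least $4\eta$. By Lemma~\ref{lem:path} there is an induced path $Q$ in $R'$ starting at $c_1$ with $\gamma\le\mu(N[Q]\cap R)\le\gamma+p$.

Order the vertices of $Y=(N(Q)\cap R)-N[E]$ by their first neighbors on $Q$, and let $U_0$ be a final segment of mass between $p$ and $2p$. Let
\[D=(V-R)\cup N[Q]\cup N[E],\qquad B=N[Z]-D,\qquad U_{i+1}=U_i\cup(N(U_i)-D).\]
Then $\mu(D)\le1/(2h)$ and $\mu(B)\ge p$. If $U_{i+1}$ misses $B$, then $B\subseteq V-N[U_i]$. In that case (F3) gives $\mu(N(U_i))\ge1/h$, and so $\mu(U_{i+1})\ge\mu(U_i)+1/(2h)$. Hence there is a path $P$ of length at most $2h$ from some $u\in U_0$ to $B$ such that $P-u$ avoids $D$.

Follow $Q$ from $c_1$ to the first neighbor of $u$, go to $u$, and continue along a shortest path to $c_2$ within $V(P)\cup Z\cup\{c_2\}$. The interior of this last path is anticomplete to $V(Q)\cup\{e_1,e_2\}$. So we obtain an induced cycle $c_1x_1\cdots x_tc_2$ on which $c_i$ is the only neighbor of $e_i$. Let $X$ consist of this cycle and $e_1,e_2$. Then $\mu(N[X]\cap R)\le3\gamma+O(hp)$, and $N(X)$ contains $Y-U_0$, which has mass at least $\gamma-O(hp)$. So both mass bounds hold, and $t\ge3$.

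Fix $T$ and use the notation of the previous case. Singletons are feasible, so $g_jg_j^{\mathsf T}\in\mathcal L$. Let $l\ge j+2$. By (P4), one of the following two steps is possible.
\begin{itemize}
\item If $[1,j]$ is feasible, eliminate it, and let $\lambda_j$ be the new pattern of $c_1$ on $T$.
\item Otherwise eliminate $[2,j]$, and let $\lambda_j$ be the new pattern of $x_1$. Then $x_1$ has diagonal entry $0$, and $c_1$ still has pattern zero.
\end{itemize}
By (P4), $\lambda_j\in g_j+\operatorname{span}(g_1,\dots,g_{j-1})$. Treat $[l,t]$ and $c_2$ symmetrically to obtain a vector $\lambda'_l\in g_l+\operatorname{span}(g_{l+1},\dots,g_t)$. What remains of $[1,j]\cup\{c_1,c_2\}\cup[l,t]$ is a path on two, three or four vertices. Its ends have patterns $\lambda_j$ and $\lambda'_l$, and its interior vertices have pattern zero. Eliminating $e_i$ flips the diagonal entry of $c_i$ and changes nothing else on this path or on $T$. So we may prescribe the diagonal entries of $c_1$ and $c_2$.

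If the path has two or four vertices, make both entries $0$. Eliminating the path then adds $\lambda_j\circ\lambda'_l$ to the matrix on $T$. If the path has three vertices, say $x_1c_1c_2$, make both entries $1$. Eliminating the path then adds $\lambda_j\circ\lambda'_l+\lambda'_l(\lambda'_l)^{\mathsf T}$, while eliminating only $c_2$ adds $\lambda'_l(\lambda'_l)^{\mathsf T}$. In all cases $\lambda_j\circ\lambda'_l\in\mathcal L$. By triangularity, $g_j\circ g_l\in\mathcal L$ whenever $l\ge j+2$.

Finally, put $x_0=c_1$, so that $g_0=0$. For $1\le j<t$, the set $[j-1,j+1]$ is feasible and
\[\Delta_{[j-1,j+1]}=g_{j-1}\circ g_j+g_j\circ g_{j+1}+g_{j-1}\circ g_{j+1}+g_jg_j^{\mathsf T}.\]
So $g_j\circ g_{j+1}\in\mathcal L$ by induction on $j$.
\end{proof}

Call a symmetric matrix \emph{admissible} if $d=1$ or its diagonal is zero. Every $\Delta_S$ is admissible. For a gadget $(X,E)$ and a set $T$ disjoint from $X\cup N[E]$, we have the following.
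\begin{equation}\label{eq:span}
\begin{minipage}{0.86\textwidth}
If the nonzero columns of $M[X,T]$ are linearly independent, then $\mathcal L(X,T)$ contains every admissible matrix supported on $T\cap N(X)$.
\end{minipage}
\end{equation}
Indeed, the vectors $g_x$ then span all vectors supported on $T\cap N(X)$.

Let $R_1=V$. For $i=1,\dots,m$, apply Claim~\ref{cl:gadget} to $R_i$ to obtain $(X_i,E_i)$, and let $R_{i+1}=R_i-N[X_i]$. This is possible because $4\gamma m=1/(5h)$. Choose $Y_i\subseteq(N(X_i)\cap R_i)-N[E_i]$ with $\beta\le\mu(Y_i)\le2\beta$. The sets $X_i$ are pairwise anticomplete, and the $2m$ sets $X_i,Y_i$ are pairwise disjoint. Call a vertex of $\bigcup_iY_i$ \emph{heavy} if it has neighbors in more than $m/(40k)$ of the sets $X_j$.

\begin{claim}\label{cl:heavy}
If the heavy vertices have mass at least $m\beta/2$, then $M$ yields $A(H)\oplus(d)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:heavy}]
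We choose $T$ by dependent random choice. Let $W$ be the set of heavy vertices outside $\bigcup_jN[E_j]$, and let $W_j=W\cap N(X_j)$. Then $\mu(W)\ge1/(250h^2)$. So $\sum_j\mu(W_j)\ge2\tau m$, where $\tau=1/(20000h^2k)$, and at least $\tau m$ of the sets $W_j$ have mass at least $\tau$. Call a pair of vertices of $W$ \emph{bad} if it lies in fewer than $2h^2$ of the sets $W_j$. By averaging, there is $j$ with $\mu(W_j)\ge\tau$ such that two independent samples from $\mu$ conditioned on $W_j$ form a bad pair with probability at most $2h^2/(\tau^3m)=O(h^8/k)$.

Take $h+1$ such samples one after another. Fix $i$ and consider the patterns on $X_i$ of the samples taken so far. Their span projects injectively to some set of at most $h$ coordinates. With probability at least $1-hp/\tau$, the next sample is adjacent to none of these vertices. Its pattern on $X_i$ is then zero or outside the span.

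We have $(h+1)m\cdot hp/\tau=o(1)$ and $h^2\cdot h^8/k=o(1)$. So we can choose the samples with no bad pair, and with their nonzero patterns linearly independent on every $X_i$. Their patterns on $X_j$ are nonzero, so they form a set $T$ of $h+1$ distinct vertices.

By~\eqref{eq:span}, every admissible matrix supported on two vertices of $T$ lies in $\mathcal L(X_i,T)$ for at least $2h^2$ values of $i$. Such matrices span the space of admissible $T\times T$ matrices, which has dimension less than $2h^2$. So we can greedily choose feasible sets $S_i\subseteq X_i$, for distinct indices $i$, such that the matrices $\Delta_{S_i}$ form a basis of this space. The sets $S_i$ are pairwise anticomplete, so eliminating the union of any subfamily adds the sum of the corresponding $\Delta_{S_i}$ to $M[T]$. Thus $M$ yields every admissible matrix on $T$.
\end{proof}

We may therefore assume that the vertices of $\bigcup_iY_i$ that are not heavy have mass at least $m\beta/2$. Let $J$ contain each $i\le m$ independently with probability $20k/m$. For $i\in J$, let $P_i$ be the set of vertices of $Y_i$ with no neighbor in $X_j$ for any $j\in J-\{i\}$. A vertex of $Y_i$ that is not heavy lies in $P_i$ with probability at least $10k/m$. Hence $\E\sum_{i\in J}\mu(P_i)\ge5k\beta$, while $\E\abs J=20k$ and $\mu(P_i)\le2\beta$. So for some $J$, at least $k$ of the sets $P_i$ have mass at least $\beta/10$. Fix $k$ of them and call them \emph{ports}.

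Let $\Pi$ be the graph on the ports in which two ports are adjacent if deleting a set of mass at most $h^4p$ cannot make them anticomplete. Since $h^6p+p\le\beta/10$, (F2) gives $\alpha(\Pi)<h$. By Tur\'an's theorem, $\Pi$ has average degree at least $k/h-1$. Mader~\cite{Mader} proved that average degree at least $4\ell$ forces an $\ell$-connected subgraph. So $\Pi$ has a $\lfloor k/(5h)\rfloor$-connected induced subgraph $\Pi'$. After deleting at most $h^4$ vertices of $\Pi'$, any two remaining vertices are joined by an induced path, and such a path has at most $2h$ vertices because $\alpha(\Pi)<h$.

As in~\cite{Davies}, we will obtain $H$ from a subdivision. Form a graph $\Gamma$ by replacing each vertex of $H$ by a path on $2h-1$ vertices, attaching the edges of $H$ to distinct vertices in odd positions, and adding one isolated vertex. Then $\Gamma$ has $O(h^2)$ vertices and maximum degree at most $3$. Eliminating the last two vertices of one of the paths transfers the other neighbors of the last vertex to the new last vertex. Repeating this turns $A(\Gamma)$ into $A(H)\oplus(0)$.

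\begin{claim}\label{cl:subdivision}
$M$ yields a matrix $M'$ whose nonzero off-diagonal entries form the following graph. Start with a subdivision of $\Gamma$ in which each edge receives a positive even number of new vertices. Attach a pendant vertex to each vertex of $\Gamma$, and to each of two consecutive new vertices on every edge. Moreover, the pendant vertices have diagonal entry $d$ in $M'$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:subdivision}]
We select $O(h^3)$ vertices from the ports of $\Pi'$, in steps. After each step, for every newly selected $y\in P_i$, we fix a neighbor $x\in X_i$ of $y$ and forbid the vertices of $N[y]\cup N(x)$. The forbidden vertices always have mass at most $h^4p$. A port is \emph{used} if it contains a selected vertex.

First we select one induced double star for each vertex and each edge of $\Gamma$, with its ten vertices in distinct unused ports. To find it, apply Lemma~\ref{lem:extract} to the set of non-forbidden vertices in unused ports of $\Pi'$. The resulting set $U$ has mass $\Omega(h^{-s-1}k\beta)$, which is at least $2^{13}\beta$. With the normalized mass, $F[U]$ is $\eta$-coherent and each port has mass at most $2^{-12}$ in $U$. So we can form $2^{10}$ disjoint groups of ports, each of normalized mass at least $2^{-12}$ in $U$, and apply Lemma~\ref{lem:star}.

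From the double star of a vertex $v$ of $\Gamma$, keep one center to represent $v$, one of its leaves as a pendant vertex, and $\deg_\Gamma(v)$ more of its leaves as \emph{ends}. From the double star of an edge, keep both centers, with one pendant vertex and one end at each. For each incidence of a vertex and an edge of $\Gamma$, pair an end of the former with an end of the latter, using each end once.

Consider these pairs $\{y,y'\}$ in turn. Join the ports of $y$ and $y'$ by a path in $\Pi'$ with at most $2h$ vertices and unused interior. For each edge of this path in turn, select two adjacent non-forbidden vertices in its two ports; they exist by the definition of $\Pi$. Each port $P_i$ on the path now contains exactly two selected vertices. They are nonadjacent, and their patterns on $X_i$ are nonzero and distinct. By~\eqref{eq:span}, eliminating a suitable subset of $X_i$ makes the entry between them equal to $1$. No other selected vertex has a neighbor in $X_i$, so among the selected vertices only this entry and the two diagonal entries can change.

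Perform all these eliminations. Then each pair $y,y'$ is joined by a path that has two vertices in each port it visits, and hence an even number of vertices. This gives $M'$.
\end{proof}

If $d=0$, then $M'$ has zero diagonal, so the new vertices on each edge of $\Gamma$ form a feasible set. If $d=1$, then by eliminating pendant vertices or not, we can prescribe the diagonal entries $d_1,d_2$ of two consecutive new vertices on the edge. The determinant of the submatrix on the new vertices has the form
\[(d_1u+u')(d_2w+w')+uw,\]
where $(u,u')\ne(0,0)$ and $(w,w')\ne(0,0)$ by (P4). This equals $1$ for some choice of $d_1,d_2$, so again the set can be made feasible.

Eliminate all these sets. By (P4), the resulting matrix on $V(\Gamma)$ agrees with $A(\Gamma)$ off the diagonal. If $d=0$, its diagonal is zero. If $d=1$, we use the pendant vertices at $V(\Gamma)$ to make the diagonal entry $1$ at the added isolated vertex and $0$ elsewhere. So $M$ yields $A(H)\oplus(d)$, and Lemma~\ref{lem:transfer} completes the proof.
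\end{proof}

\section{Proofs of Corollary~\ref{cor:main} and Proposition~\ref{prop:tight}}\label{sec:tight}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $D=2^{Ch}$. If $n\ge D$, then Theorem~\ref{thm:main} gives the pure pair. Applying it recursively inside the $h$ sets gives an induced cograph on $h^t$ vertices, where $t=\lfloor\log_Dn\rfloor\ge\frac12\log_Dn$. Cographs are perfect, so $\max(\alpha(G),\omega(G))\ge h^{t/2}\ge n^{(\log h)/(4Ch)}$.

If $n<D$, then any two vertices form a large enough pure pair. Let $x=\log n<Ch$. Ramsey's theorem gives $\max(\alpha(G),\omega(G))\ge\max(2,x/2)\ge\max(2,\sqrt x)$. The function $x^{-1}\log\max(2,\sqrt x)$ is decreasing, so it is at least $(\log h)/(2Ch)$ for $x<Ch$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
The \emph{cut-rank} of $X\subseteq V(G)$ is the rank of $A(G)[X,V(G)-X]$. It is invariant under pivots~\cite{Oum}. So if $G$ has a pivot-minor on a vertex set $Z$, then the cut-rank of $X\cap Z$ in it is at most the cut-rank of $X$ in $G$.

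Let $m=\lfloor k/4\rfloor-2\ge8$, and let $v_1\cdots v_{k-1}$ be a path in $C_k$. The edges of this path that leave $\{v_i:i\equiv0,1\pmod4\}$ form a matching of size $\lfloor(k-1)/2\rfloor$. So $C_k$ has a set of cut-rank more than $2m+1$. Fix a nondegenerate alternating form on $\F^{2m}$. Given a list of vectors, define a graph on its entries by joining two of them when the form takes the value $1$ on them. Its adjacency matrix has rank at most $2m$, so it has no $C_k$ pivot-minor.

For (i), list every vector $t$ times, where $t\ge1$ is arbitrary. If the form is constant on $\mathcal A\times\mathcal B$, then the affine spans of $\mathcal A$ and $\mathcal B$ have orthogonal direction spaces, and so $\abs{\mathcal A}\abs{\mathcal B}\le2^{2m}$. Hence every pure pair has size at most $2^mt=2^{-m}n\le2^{3-k/4}n$.

For (ii), list $N=2^{\lfloor m/4\rfloor}$ independent uniformly random vectors. Consider $m$ of them in order, and specify which $q$ of these lie outside the span of their predecessors. The probability that this specification is correct and that the $m$ vertices form a clique is at most $2^{-\binom q2-m(m-q)}\le2^{-\binom m2}$. The same holds for an independent set. Since $N^m2^{m+1-\binom m2}<1$, some list gives a graph $B$ with $\alpha(B),\omega(B)<m$.

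Let $G$ be the $t$-th lexicographic power of $B$. Its vertices are the sequences in $V(B)^t$, and two are adjacent if their first differing entries are adjacent in $B$. Then $n=N^t$ and $\max(\alpha(G),\omega(G))<m^t=n^{O((\log k)/k)}$.

Suppose that $G$ has a pivot-minor $C_k$ on a set $Z$. Call the set of all sequences with a given prefix a \emph{cell}. Cells have cut-rank at most $1$, whereas in $C_k$ every cut with at least two vertices on each side has rank at least $2$. Let $X$ be a minimal cell with $\abs{Z-X}\le1$. Then $V(G)-X$ and each maximal cell properly contained in $X$ contain at most one vertex of $Z$. So every bipartition of $Z$ extends to a bipartition of $V(G)$ that splits none of these sets. Such a bipartition has cut-rank at most $\rank A(B)+1\le2m+1$, a contradiction.
\end{proof}

\section{Discussions}\label{sec:discussion}

Pivot-minors are vertex-minors, and cut-rank is also invariant under local complementation~\cite{Oum}. So Theorem~\ref{thm:main}, Corollary~\ref{cor:main} and Proposition~\ref{prop:tight} hold for vertex-minors too. In particular, they give bounds of optimal order in the theorem of Chudnovsky and Oum~\cite{CO}.

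We made no attempt to optimize $C$, and our value is far from the constant $1/4$ in Proposition~\ref{prop:tight}.

\begin{problem}
Is the best $\varepsilon$ in Theorem~\ref{thm:ko} equal to $2^{-(1/4+o(1))k}$?
\end{problem}

The construction for Proposition~\ref{prop:tight}(i) shows that our bound on pure pairs has the right order for every $H$ with a set of cut-rank $\Omega(h)$. For other graphs a better bound may hold.

\begin{problem}
Suppose that every vertex set of an $h$-vertex graph $H$ has cut-rank at most $t$. Does Theorem~\ref{thm:davies} hold with $\varepsilon=2^{-O(t)}h^{-O(1)}$?
\end{problem}

For edgeless $H$, this is related to the conjecture in~\cite{AFFMP} that vertex-minor Ramsey numbers grow polynomially. Finally, Kim and Oum~\cite{KO} conjectured that forbidding a pivot-minor bounds the chromatic number by a polynomial in the clique number. Our arguments use additive masses throughout and do not settle that conjecture.

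\end{document}
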